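# Correspondence for All Times in Chaotic Maps: Anosov Dynamics via the von Neumann Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smooth symplectic Anosov maps of a torus of any even dimension are quantized through the von Neumann equation, with Bloch boundary conditions on the density and no arithmetic restriction on Planck's constant. The resulting unitary dynamics is proved to approach the classical dynamics uniformly in time, without noise or coarse graining. Quantum and classical correlations of smooth functions differ at time $t$ by at most $Ch^2r^t$, with $r<1$, and the quantum map has Ruelle–Pollicott resonances which converge to the classical ones. Agreement for all times extends to minimum uncertainty wave packets, and to phase space structure on any scale $h^{2/3-\varepsilon}$. The exponents $2$ and $2/3$ are optimal. An example with an elliptic island shows that the Anosov condition cannot simply be dropped.

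## I. Introduction

A quantum system with a chaotic classical analog is expected to follow the classical motion only up to the Ehrenfest time, which grows like $\ln(1/h)$. Longer agreement is normally obtained by adding noise. Here we prove that Anosov maps of a torus, quantized through the von Neumann equation, obey the correspondence principle uniformly for all times with no noise at all.

The setting is that of Wilkie and Brumer [1]. They imposed periodicity on the density operator rather than on the wavefunction, which removes the Hannay–Berry requirement [2] that the scaled Planck constant $\alpha=h/(\text{cell area})$ equal $1/N$. For a family of linear maps they showed that each Fourier matrix element of their propagator tends to its classical value as $\alpha\to0$ at fixed time. They gave no rate, and their propagator is nonergodic for every $\alpha\neq0$. The algebraic quantization of a linear cat map [3,4] has the same kinematics and is mixing, but it simply permutes Fourier modes exactly as the classical map does.

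Nonlinear maps are harder, because each step produces a quantum correction which the instability then amplifies. Bouclet and De Bièvre [5], building on Bouzouina and Robert [6], proved an operator norm Egorov theorem for perturbed cat maps up to $t=(2-\varepsilon)|\ln\hbar|/3\Gamma$, where $\Gamma$ bounds the expansion rate. They deduced that wave packets equidistribute within a logarithmic window of times. By working on the universal cover, Faure [7] obtained a trace formula for any multiple of $|\ln\hbar|$, and Schubert [8] propagated certain Lagrangian states on hyperbolic surfaces up to times of order $\hbar^{-1/2}$. Convergence of quantum spectra to classical resonances [9], classical relaxation times [10] and correspondence for polynomially long times [11] have been established in the presence of noise.

For every smooth symplectic Anosov map of the form (1) below, which includes all orientation preserving and area preserving Anosov maps of the two-torus, we prove the following.

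(a) For small $\alpha$ the quantum map is exponentially mixing, and its correlation functions differ from the classical ones by $O(\alpha^2r^t)$ for **all** $t$. There is an expansion to every order in $\alpha^2$ with the same decay [Eq. (24)]. In particular, the limits $\alpha\to0$ and $t\to\infty$ commute.

(b) The quantum map has discrete resonances, which converge to the classical ones.

(c) For densities and observables with wavenumbers up to $K$, the error is $O(\alpha^2K^{3+\varepsilon})$ uniformly in $t$ [Eq. (25)]. This is optimal apart from $\varepsilon$. For Gaussian wave packets the error is $O(\alpha^{1/2-\varepsilon})$ uniformly in $t$ [Eq. (26)].

The map need not be close to a linear one. To our knowledge, these are the first correspondence estimates valid for all times for a noiseless quantization of nonlinear Anosov maps. They concern expectation values of periodic observables in Bloch periodic densities or in normalizable states on the plane. They are not statements about a single Hannay–Berry Hilbert space, where the motion is quasiperiodic and (a) is impossible.

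Three ideas are borrowed from classical dynamics: anisotropic norms [12], in the escape function form of Faure, Roy and Sjöstrand [13]; Lyapunov functions for pairs of orbits [14]; and operator renewal equations [15]. The new ingredient is an escape estimate for the exact quantum propagator, uniform in $\alpha$ and valid at every wavenumber, including those beyond $1/\alpha$.

Section II defines the quantization. Section III establishes the escape estimate, and Section IV converts it into a renewal equation. Results (a)–(c) are derived in Section V. Section VI treats maps which are not Anosov, and Section VII is a summary. Technical estimates are proved in the appendices.

## II. Von Neumann Quantization

### A. Maps and propagators

Let $z=(Q,P)\in\mathbb R^{2d}$ be scaled so that the torus is $\mathbb R^{2d}/\mathbb Z^{2d}$, and write Hamilton's equations as $\dot z=J\nabla H$. We consider the maps

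$$F=T\circ\varphi_1,\qquad Tz=Az+z_*,\qquad A\in Sp(2d,\mathbb Z).\tag{1}$$

Here $\varphi_\tau$, $0\le\tau\le1$, is the flow of a real Hamiltonian $H(z,\tau)$ which is smooth and periodic in $z$ and piecewise smooth in $\tau$. For $d=1$, every smooth diffeomorphism preserving area and orientation has this form [16]. Maps are always regarded as acting on $\mathbb R^{2d}$.

Put $f_k=e^{2\pi ik\cdot z}$ and $\hat f_k=e^{2\pi ik\cdot\hat z}$ for $k\in\mathbb Z^{2d}$, with $\hbar=\alpha/2\pi$. As in [1], a density obeying Bloch boundary conditions is an operator $\hat\rho=\sum\rho_k\hat f_k$, with Wigner function $\rho=\sum\rho_kf_k$. Since $\hat f_l\hat f_k=e^{-i\pi\alpha\,l\cdot Jk}\hat f_{k+l}$, the von Neumann equation for $H=\sum H_lf_l$ reads

$$\partial_\tau\rho=-iL\rho,\qquad -iLf_k=-\frac{4\pi}{\alpha}\sum_lH_l(\tau)\sin(\pi\alpha\,l\cdot Jk)\,f_{k+l}.\tag{2}$$

At $\alpha=0$ this is the classical Liouville equation. Let $U_\alpha$ propagate Eq. (2) from $\tau=0$ to $\tau=1$. The quantum map is

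$$G_\alpha=\mathcal TU_\alpha,\qquad \mathcal T\rho=\rho\circ T^{-1}.\tag{3}$$

It is unitary for $\langle a,\rho\rangle=\int_{\rm cell}\bar a\rho\,dz$, fixes the constants, and is even in $\alpha$. Also $G_0\rho=\rho\circ F^{-1}$. We often omit the subscript $\alpha$. Our object of study is

$$C_\alpha(t)=\langle a,G_\alpha^t\rho\rangle-\langle a,1\rangle\langle1,\rho\rangle,\qquad t=0,1,2,\dots\tag{4}$$

On operators, $G_\alpha$ is conjugation by a unitary operator on $L^2(\mathbb R^d)$, namely the Schrödinger propagator of $\hat H$ followed by the metaplectic operator of $T$. Equation (4) therefore covers ordinary wave packets as well. If $\rho$ is the sum of the integer translates of the Wigner function of a Schwartz state, and $a$ is real, then $\langle a,G_\alpha^t\rho\rangle$ is the expectation of $\hat a$ in that state after $t$ steps.

### B. The linear part

Equation (3) treats the linear part as in [3,4], and not by the mod operators of [1]. This choice is necessary for (a). With mod operators the Schrödinger propagator is itself Bloch periodic, and, as observed in [1], its Wigner function is then a nonconstant invariant of the dynamics.

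There is no conflict with the quasiperiodicity found when $\alpha=1/N$. In that case the cell average is an average of finite dimensional traces over all Bloch angles [17], and the linear part moves these angles.

### C. Fixed times

For a wavenumber scale $K\ge1$ define

$$\xi=J^{-1}k/K,\qquad\eta=\alpha K,\qquad\beta=\alpha K^{3/2},\qquad\|u\|_{(\sigma)}=\|\langle\xi\rangle^\sigma u\|.\tag{5}$$

Here $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, functions of $\xi$ act as Fourier multipliers, and an unmarked norm is the $L^2$ norm. Constants are independent of $K$, $\alpha$ and time unless stated otherwise.

Appendix A shows that $G$ is smooth in $\beta$ for $|\beta|\le1$, with

$$\|\partial_\beta^jGu\|_{(\sigma)}\le C_{j,\sigma}\|u\|_{(\sigma+3j)},\qquad j\ge0.\tag{6}$$

This gives correspondence at fixed $t$ for every map (1). Iterating it produces constants which grow exponentially with $t$. The next two sections remove this growth when $F$ is Anosov, as we assume until Section VI.

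## III. Classical and Quantum Escape

Fix a smooth function $\theta(\xi)$, with $0\le\theta\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Set

$$S=G(1-\theta^2).\tag{7}$$

The powers of $S$ describe amplitude which avoids the long wavelengths. We shall show that their matrix elements decay at any prescribed exponential rate once $K$ is large. Throughout this section $|\eta|\le1$.

### A. Classical mechanics

For a symbol $b(z,\xi)=\sum b_l(\xi)f_l(z)$, the Weyl operator acting on Wigner functions is

$$\mathrm{Op}(b)f_k=\sum_lb_l\big(J^{-1}(k+l/2)/K\big)f_{k+l}.$$

The variable canonically conjugate to $z$ is $2\pi k=2\pi KJ\xi$. Because $l\cdot Jl=0$, Eq. (2) says exactly that

$$L=2\pi K\,\mathrm{Op}(\ell),\qquad\ell=\frac{H(z_+,\tau)-H(z_-,\tau)}{\eta},\qquad z_\pm=z\pm\eta\xi/2.\tag{8}$$

Hamilton's equations for $2\pi K\ell$ are $\dot z=J\partial_\xi\ell$ and $\dot\xi=J\partial_z\ell$. They state that $z_+$ and $z_-$ separately follow the flow of $H$.

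Accordingly, for a lift $\varphi$ of a torus diffeomorphism we define

$$\Psi^\varphi(z,\xi)=\Big(\frac{\varphi(z_+)+\varphi(z_-)}2,\ \Xi^\varphi\Big),\qquad\Xi^\varphi=\frac{\varphi(z_+)-\varphi(z_-)}{\eta}.\tag{9}$$

At $\eta=0$ this is the tangent map. The function $\Xi^\varphi$ is periodic in $z$, and $|\Xi^\varphi|$ is comparable to $|\xi|$. Moreover $\Psi^{\varphi\circ\varphi'}=\Psi^\varphi\circ\Psi^{\varphi'}$. Write $\Psi=\Psi^F$ and $\Xi_j=\Xi^{F^j}$.

Wavenumber thus measures the separation of two classical orbits in the plane, where orbits of an Anosov map never come back together once they have separated. More precisely, Appendix B provides an integer $n_*$, independent of $\eta$, such that

$$\max(|\Xi_{n_*}|,|\Xi_{-n_*}|)\ge2|\xi|\qquad\text{for all }(z,\xi).\tag{10}$$

We use this to construct a function which decreases under $\Psi$. Let

$$E=e+\sum_{|j|<n_*}(n_*-|j|)\,|\Xi_j|^2,\qquad E_i=E\circ\Psi^i,\qquad x=\ln(E_1/E_0).$$

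Each $E_i$ is comparable to $\langle\xi\rangle^2$, and $\ln E_i\ge1$. By Eq. (10),

$$E_1-2E_0+E_{-1}=|\Xi_{n_*}|^2+|\Xi_{-n_*}|^2-2|\xi|^2\ge2|\xi|^2.$$

Composing with $\Psi$, we find $c_1>0$ such that $E_2+E_0\ge(2+c_1)E_1$ whenever $|\xi|\ge1$. With $x'=x\circ\Psi$, this reads $e^{x'}+e^{-x}\ge2+c_1$. Choose $x_0\in(0,1]$ with $2e^{x_0}\le2+c_1$. Then, for $|\xi|\ge1$, either $x\le-x_0$ or $x'\ge x_0$.

Let $\nu$ be smooth, odd and nonincreasing, with $\nu(x_0/2)=-1/2$ and $\nu=-1$ on $[x_0,\infty)$. The escape function is

$$g=\nu(x)\ln E_0.\tag{11}$$

It satisfies

$$g\circ\Psi-g=[\nu(x')-\nu(x)]\ln E_1+x\,\nu(x).$$

For $|\xi|\ge1$ both terms are nonpositive, the first because $\nu(x)=1$ or $\nu(x')=-1$. If $|x|\ge x_0/2$, the second term is at most $-x_0/4$. Otherwise the first is at most $-1/2$. Hence, with $c=x_0/4$,

$$g\circ\Psi-g\le-c\qquad\text{for }|\xi|\ge1.\tag{12}$$

### B. Quantum mechanics

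Let $s\ge1$ and $g_\tau=g\circ\Psi^{F\circ\varphi_\tau^{-1}}$. This function is constant along the trajectories of the symbol (8), and it interpolates between $g_0=g\circ\Psi$ and $g_1=g\circ\Psi^T$. Define

$$W=\mathrm{Op}(e^{sg}),\quad W^-=\mathrm{Op}(e^{-sg}),\quad W_\tau=\mathrm{Op}(e^{sg_\tau}),\quad W_\tau^-=\mathrm{Op}(e^{-sg_\tau}).$$

Appendix C establishes four facts for $K\ge K(s)$. First, every smooth $u$ can be written as

$$u=W_\tau^-v\quad\text{with}\quad\|v\|\le2\|W_\tau u\|,\tag{13}$$

and similarly with $W^-$ and $W$. The other three are

$$C_s^{-1}\|u\|_{(-2s)}\le\|Wu\|\le C_s\|u\|_{(2s)},\tag{14}$$

$$\big\|(\partial_\tau W_\tau+i[L,W_\tau])W_\tau^-\big\|\le C_s/K,\tag{15}$$

$$\|W_0(1-\theta^2)W^-\|\le Cs^{n_0}e^{-cs}+C_s/K.\tag{16}$$

In the last of these, which is the operator form of Eq. (12), $C$ and $n_0$ do not depend on $s$.

If $u_\tau$ is a smooth solution of Eq. (2), then

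$$\partial_\tau(W_\tau u_\tau)=-iLW_\tau u_\tau+(\partial_\tau W_\tau+i[L,W_\tau])u_\tau.$$

Since $L$ is symmetric, Eqs. (13) and (15) give $\|W_1u_1\|\le e^{2C_s/K}\|W_0u_0\|$. Affine covariance of Weyl operators gives $W\mathcal T=\mathcal TW_1$ exactly. Therefore

$$\|WGu\|\le e^{2C_s/K}\|W_0u\|.$$

Replacing $u$ by $(1-\theta^2)u$ and using Eqs. (13) and (16), we obtain

$$\|WSu\|\le2e^{2C_s/K}\big(Cs^{n_0}e^{-cs}+C_s/K\big)\|Wu\|.$$

Given $\gamma_1\in(0,1)$, choose first $s$ and then $K_0$ so that the prefactor is below $\gamma_1$ for all $K\ge K_0$. Iteration and Eq. (14) yield

$$|\langle a,S^n\rho\rangle|\le C\gamma_1^n\|a\|_{(2s)}\|\rho\|_{(2s)}.\tag{17}$$

Since $\gamma_1$ is arbitrary, the decay survives differentiation in $\beta$. Fix $m\ge1$ and put $y(\beta)=\langle a,S^n\rho\rangle$ for $|\beta|\le1$, a range in which $|\eta|\le1$. Equation (6) and the Leibniz rule give

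$$|y^{(2m)}|\le\Lambda^n\|a\|\,\|\rho\|_{(6m)},$$

where $\Lambda\ge1$ depends on $m$ but not on $\gamma_1$ or $K$. We apply the Landau–Kolmogorov inequality on $[-1,1]$,

$$\sup|y^{(j)}|\le C\sup|y|+C(\sup|y|)^{1-j/2m}(\sup|y^{(2m)}|)^{j/2m}.$$

For $j\le m$ it gives the decay factor $(\gamma_1\Lambda)^{n/2}$. Taking $\gamma_1=\gamma^2/\Lambda$ proves the escape estimate:

*For every $\gamma\in(0,1)$ and every $m$, there are $\sigma$, $K_0$ and $C$ such that*

$$\|\partial_\beta^jS^nu\|_{(-\sigma)}\le C\gamma^n\|u\|_{(\sigma)}\tag{18}$$

*for all $K\ge K_0$, $|\beta|\le1$, $0\le j\le m$ and $n\ge0$.*

## IV. The Renewal Equation

We now sort the evolution by its visits to the long wavelengths. For $n,t\ge1$ define

$$R_n=\theta S^{n-1}G\theta,\qquad M_t=\theta G^t\theta,\qquad M_0=1,$$

and introduce the formal series $R(\zeta)=\sum_{n\ge1}\zeta^nR_n$, $M(\zeta)=\sum_{t\ge0}\zeta^tM_t$ and $Y(\zeta)=\sum_{n\ge0}\zeta^nS^n$. Since $G=S+G\theta^2$,

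$$(1-\zeta G)^{-1}=Y+\zeta YG\theta^2(1-\zeta G)^{-1}.$$

Multiplying by $\theta$ on the left gives $(1-R)\theta(1-\zeta G)^{-1}=\theta Y$. Multiplying this by $\zeta G\theta$ on the right gives $(1-R)(M-1)=R$. Consequently

$$M=(1-R)^{-1},\tag{19}$$

$$(1-\zeta G)^{-1}=Y+\zeta YG\theta\,M\,\theta Y.\tag{20}$$

The operators $R_n$ involve only the modes $|k|\le2K$, on which all the norms (5) are uniformly equivalent. Equations (6) and (18) therefore give

$$\|\partial_\beta^jR_n\|\le C\gamma^n,\qquad j\le m.\tag{21}$$

By Eq. (19), $\partial_\beta^jM$ is a finite sum of products

$$M(\partial_\beta^{j_1}R)M\cdots(\partial_\beta^{j_p}R)M,\qquad j_i\ge1,\quad j_1+\dots+j_p=j.$$

Suppose that, in some operator norm and at some $\beta$, the number $B\ge1$ bounds every $\|M_t\|$, and $\Sigma\ge1$ bounds $\sum_n\|\partial_\beta^iR_n\|$ for $1\le i\le j$. In the coefficient of $\zeta^t$, the time not spent in the factors $R$ can be divided among the factors $M$ in at most $(1+t)^p$ ways. Hence

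$$\|\partial_\beta^jM_t\|\le C_jB^{j+1}[(1+t)\Sigma]^j.\tag{22}$$

In $L^2$, unitarity allows $B=1$, and Eq. (21) bounds $\Sigma$. Thus

$$\|\partial_\beta^j(\theta G^t\theta)\|\le C(1+t)^j,\qquad K\ge K_0,\quad|\beta|\le1,\quad j\le m.\tag{23}$$

The exponential growth of quantum corrections has been replaced by polynomial growth.

## V. Correspondence

### A. Smooth densities and resonances

All the operators of Section IV preserve the functions of zero mean, to which we restrict in this subsection. Given $\gamma$ and a number of derivatives, fix $K=K_0$. Then $\beta$ is a fixed multiple of $\alpha$, and the norms (5) are ordinary Sobolev norms.

By Eqs. (18) and (21), $Y$ and $R$ are holomorphic for $|\zeta|<1/\gamma$, with the prescribed number of $\alpha$ derivatives bounded on compact subsets. The operator $R$ is a finite matrix. Put

$$\Delta(\zeta,\alpha)=\det(1-R),\qquad\Delta(0,\alpha)=1.$$

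Equation (20) continues $\sum_t\zeta^tC_\alpha(t)$ meromorphically to this disc. We call $1/\zeta$ a *resonance* if $\zeta$ is a pole for some smooth $a$ and $\rho$. At $\alpha=0$ these are the nontrivial Ruelle–Pollicott resonances.

The poles are exactly the zeros of $\Delta$. Indeed, Eq. (20) allows no others. Conversely, each zero is a pole of $M$, whose entries are generating functions of correlations up to a constant term.

Since $\Delta$ is even in $\alpha$, we have $\Delta(\zeta,\alpha)=\Delta(\zeta,0)+O(\alpha^2)$. Rouché's theorem now gives result (b):

*The quantum resonances converge to the classical ones, locally in $\mathbb C\setminus\{0\}$, as $\alpha\to0$. A zero of $\Delta(\cdot,0)$ of order $p$ gives rise to $p$ zeros within distance $O(|\alpha|^{2/p})$.*

A smooth volume preserving Anosov map of the torus is mixing [18], so $M_t\to0$ at $\alpha=0$. It follows that $(1-|\zeta|)M(\zeta)\to0$ as $|\zeta|\uparrow1$, which excludes poles with $|\zeta|\le1$. Thus the largest modulus $r_0$ of a classical resonance is less than one. If there are no resonances we set $r_0=0$.

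Let $r_0<r<1$, and take $\gamma<r$ with $2m$ derivatives in Eq. (18). By continuity, $\Delta$ has no zeros for $|\zeta|\le1/r$ and $|\alpha|\le\alpha_0$, if $\alpha_0$ is small. On this set the right side of Eq. (20), together with its first $2m$ derivatives in $\alpha$, is holomorphic in $\zeta$ and bounded from $H^\sigma$ to $H^{-\sigma}$. Cauchy's estimate gives

$$|\partial_\alpha^jC_\alpha(t)|\le Cr^t\|a\|_{H^\sigma}\|\rho\|_{H^\sigma},\qquad0\le j\le2m.$$

Taylor's formula, in which the odd terms vanish, then yields our main result:

*Let the map (1) be Anosov. For every $r\in(r_0,1)$ and $m\ge1$ there are $\alpha_0>0$, $\sigma$ and $C$ such that, for $|\alpha|\le\alpha_0$ and all $t\ge0$,*

$$\boxed{\ \Big|C_\alpha(t)-\sum_{j=0}^{m-1}\alpha^{2j}c_j(t)\Big|\le C\alpha^{2m}\,r^t\,\|a\|_{H^\sigma}\|\rho\|_{H^\sigma}.\ }\tag{24}$$

*The coefficients $c_j$ do not depend on $\alpha$, and $c_0(t)=C_0(t)$ is the classical correlation. Both $C_\alpha(t)$ and the $c_j(t)$ are bounded by $Cr^t\|a\|_{H^\sigma}\|\rho\|_{H^\sigma}$.*

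### B. Fine structure

Equation (24) is not adequate for densities which narrow as $\alpha\to0$. For these we prove the following.

*For every $\varepsilon>0$ there is a constant $C$ such that, if $a$ and $\rho$ contain only modes $|k|\le K$, where $K\ge1$ and $\alpha^2K^{3+\varepsilon}\le1$, then*

$$\boxed{\ \sup_{t\ge0}|C_\alpha(t)-C_0(t)|\le C\alpha^2K^{3+\varepsilon}\,\|a\|_{L^\infty}\|\rho\|_{L^1}.\ }\tag{25}$$

For bounded $K$ this follows from Eq. (24) when $|\alpha|\le\alpha_0$, and from unitarity otherwise. So let $K$ be large, which forces $|\alpha|\le\alpha_0$, and put $\delta=\varepsilon/8$.

For $t\ge K^\delta$, Eq. (24) with $m=1$ bounds the difference by $C\alpha^2r^tK^{2\sigma+d}\|a\|_{L^\infty}\|\rho\|_{L^1}$. The factor $r^tK^{2\sigma+d}$ is bounded in this range.

For $1\le t\le K^\delta$, the difference equals $\langle a,[M_t(\beta)-M_t(0)]\rho\rangle$, with $|\beta|\le K^{-\varepsilon/2}$. We estimate the bracket as an operator on $L^1$. Fix $m$ with $3\varepsilon(m-2)/8\ge d$. There are $O(K^{2d})$ modes with $|k|\le2K$, so an operator involving only these modes satisfies $\|\cdot\|_{L^1\to L^1}\le CK^d\|\cdot\|$.

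This conversion is too costly for the Taylor coefficients at $\beta=0$, which we treat separately. Appendix A shows that, at $\beta=0$ and for $j\le m$,

$$\|M_t\|_{L^1\to L^1}\le C,\qquad\|\partial_\beta^jR_n\|_{L^1\to L^1}\le\Lambda_1^n,$$

with $\Lambda_1\ge1$ independent of $K$. Equation (21) bounds the second quantity by $CK^d\gamma^n$ as well. Take the geometric mean of the two bounds, giving the latter the weight $\vartheta=\min(1,\delta/d)$, and choose $\gamma$ so that $\Lambda_1\gamma^\vartheta\le1/2$. The result is at most $CK^\delta2^{-n}$.

Hence Eq. (22) holds in $L^1$ at $\beta=0$ with $\Sigma=CK^\delta$. We use it for the Taylor coefficients, and Eq. (23) for the remainder:

$$\|M_t(\beta)-M_t(0)\|_{L^1\to L^1}\le C\sum_{j=2}^{m-1}(|\beta|K^{2\delta})^j+CK^d(|\beta|K^\delta)^m\le C\beta^2K^{\varepsilon/2}.$$

Since $\beta^2=\alpha^2K^3$, this proves Eq. (25).

### C. Wave packets

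Consider the pure state with Wigner function $(2/\alpha)^de^{-2\pi|z-z_0|^2/\alpha}$, where $0<\alpha\le1$. Its periodization $\rho$ is a probability density with $|\rho_k|=e^{-\pi\alpha|k|^2/2}$.

Let $a$ be smooth and take $K=\alpha^{-1/2-\varepsilon'}$ with $\varepsilon'>0$ small. Both $\|(1-\theta)\rho\|$ and $\|(1-\theta)a\|$ vanish faster than any power of $\alpha$, while $\|\rho\|=O(\alpha^{-d/2})$. By unitarity, replacing $a,\rho$ by $\theta a,\theta\rho$ changes the quantum and classical correlations by less than any power of $\alpha$, uniformly in $t$. Applying Eq. (25) with cutoff $2K$, we obtain, for every $\varepsilon>0$,

$$\sup_{z_0}\ \sup_{t\ge0}\Big|\langle\hat a\rangle_t-\int_{\rm cell}a(F^tz)\,\rho(z)\,dz\Big|\le C_{a,\varepsilon}\,\alpha^{1/2-\varepsilon}.\tag{26}$$

Classical transport of the initial Wigner function thus predicts these expectation values before, during and after the Ehrenfest time.

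### D. Optimality

Take $d=1$, $A$ hyperbolic and $H=V(Q)$, with $V$ nonconstant and small enough that $F$ is Anosov. For $\rho=e^{2\pi inP}$, Eq. (2) gives

$$U_\alpha\rho=\exp\Big\{\frac{2\pi i}{\alpha}\big[V(Q+\alpha n/2)-V(Q-\alpha n/2)\big]\Big\}\rho.$$

The phase exceeds its classical value $2\pi nV'$ by $(\pi/12)\alpha^2n^3V'''+O(\alpha^4n^5)$.

Let $a$ be the truncation of $G_0(V'''\rho)$ to $|k|\le K=C_1n$. For a large fixed $C_1$, two integrations by parts show that the discarded Fourier coefficients sum in absolute value to $O(1/n)$. Thus $\|a\|_{L^\infty}$ is bounded, and for $\alpha^2n^3\le1$,

$$C_\alpha(1)-C_0(1)=\frac{i\pi}{12}\alpha^2n^3\int_0^1(V''')^2dQ+O(\alpha^4n^6+\alpha^2n^2).\tag{27}$$

For $n$ large and $\alpha^2n^3$ small, the first term dominates. Neither the order $\alpha^2$ in (a) nor the exponent $3$ in Eq. (25) can therefore be improved, and correspondence fails at $K\sim\alpha^{-2/3}$. Up to the factor $K^\varepsilon$, the worst error over all times is no larger than the worst error of one step.

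## VI. Is the Anosov Condition Needed?

The Anosov condition cannot simply be dropped, because the quantum map can be mixing when the classical one is not even ergodic. We first prove a statement which requires neither this condition nor small $\alpha$.

*Let $A$ be hyperbolic, let $H$ be arbitrary, and fix any $\alpha\ne0$. For all real $\kappa$ outside a locally finite set, the quantum map (3) with Hamiltonian $\kappa H$ is exponentially mixing on smooth functions.*

Constants in this section may depend on $\alpha$ and $\kappa$. Construct the function (11) for the affine map $T$, with $K=1$. Now $\Xi_j=A^j\xi$ for every $\eta$, so $W$ is diagonal, with entries $w(k)=e^{sg}$. By Eqs. (C1) and (C3) below, $w(k+l)/w(k)$ is bounded by a power of $2+|l|$, and tends to $1$ as $|k|\to\infty$ at fixed $l$.

The matrix elements in Eq. (2) are bounded by $4\pi|\kappa H_l/\alpha|$. Hence $WLW^{-1}-L$ is a norm convergent sum of shifts whose weights vanish at infinity, and is compact. The Dyson series shows that $WU_\alpha W^{-1}-U_\alpha$ is compact as well, and that $\widetilde G=WG_\alpha W^{-1}$ is entire in $\kappa$. On functions of zero mean, Eq. (12) gives $\|W\mathcal TW^{-1}\|\le e^{-cs}$. Thus, for real $\kappa$,

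$$\widetilde G=(W\mathcal TW^{-1})U_\alpha+\text{compact}\tag{28}$$

has essential spectral radius at most $e^{-cs}$.

The Fourier matrix elements of $\widetilde G^t$ are bounded in $t$, so $\widetilde G$ has no eigenvalue outside the unit circle. For $a,\rho$ of zero mean, $C_\alpha(t)=\langle W^{-1}a,\widetilde G^tW\rho\rangle$. Correlations therefore decay exponentially unless $\kappa$ belongs to the set $\mathcal E$ on which $\widetilde G$ has an eigenvalue of modulus one.

Near any real $\kappa$, the eigenvalues $\lambda_i$ outside a suitable circle of radius less than one are those of a finite matrix $D(\kappa)$ depending analytically on $\kappa$ [19]. The function

$$\det\big(1-D\otimes\overline D\big)=\prod_{i,j}(1-\lambda_i\bar\lambda_j)$$

is real analytic. Since all $|\lambda_i|\le1$, it vanishes exactly on $\mathcal E$. It follows that $\mathcal E$ is closed, and that its accumulation points form an open and closed subset of $\mathbb R$. Because $0\notin\mathcal E$, this subset is empty, which proves the statement.

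Now take the cat map $A=\begin{pmatrix}1&1\\1&2\end{pmatrix}$ and $H=V(Q)$, with $V$ smooth, periodic and equal to $Q^2/2$ near $Q=0$. Near the origin $F$ is linear, with trace $3-\kappa$. For $1<\kappa<5$ it preserves small ellipses, and hence a smooth nonconstant density $\rho$. With $a=\rho$, the classical correlation $C_0(t)$ is a positive constant.

Choose $\kappa\in(1,5)$ outside the countable union of the sets $\mathcal E$ belonging to $\alpha=1/N$. Then

$$\lim_{N\to\infty}\lim_{t\to\infty}C_{1/N}(t)=0,\qquad\lim_{t\to\infty}\lim_{N\to\infty}C_{1/N}(t)>0.\tag{29}$$

For this map the two limits do not commute.

## VII. Summary

The fixed time correspondence of [1] has been strengthened to correspondence for all times, at the optimal rate, and extended to nonlinear Anosov maps in any dimension. The quantization keeps the Bloch boundary conditions of [1] and treats the linear part metaplectically. Its propagator is exponentially mixing for small $\alpha$, and its resonances approach the classical ones without any added noise.

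The mechanism is that a Fourier component of the density is carried by a pair of classical orbits in the plane. Quantum corrections become large only after the pair has separated, and hyperbolicity then prevents it from returning to the wavenumbers which are observed. The argument does not control an individual Bloch angle at $\alpha=1/N$, where separations differing by a lattice vector are identified. Nor does it decide whether the exponent $1/2$ in Eq. (26) is optimal.

## Appendix A

Here we prove Eq. (6) and the $L^1$ bounds used in Section V B.

With $\omega=\pi l\cdot Jk$ and $\operatorname{sinc}x=(\sin x)/x$, the matrix elements in Eq. (2) are $-4\pi H_l\,\omega\operatorname{sinc}(\alpha\omega)$. Each $l$ contributes a weighted shift, and $H_l$ decreases faster than any power of $|l|$.

Since $|\omega|\le\pi K|l||\xi|$ and

$$\left|\frac{\langle(k+l)/K\rangle^\sigma}{\langle k/K\rangle^\sigma}-1\right|\le\frac{C\langle l\rangle^{|\sigma|+2}}{K\langle\xi\rangle},$$

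the operator $[\langle\xi\rangle^\sigma,L]\langle\xi\rangle^{-\sigma}$ is bounded uniformly in $K$ and $\alpha$. Solutions of Eq. (2) remain smooth, because $L$ is bounded on each Sobolev space for $\alpha\neq0$ and is a vector field for $\alpha=0$. Gronwall's inequality then bounds the propagator uniformly in each norm (5). The operator $\mathcal T$ is uniformly bounded in these norms as well.

All derivatives of sinc are bounded by one, and $|\operatorname{sinc}'x|\le|x|$. Therefore, for $|\beta|\le1$,

$$|\partial_\beta[\omega\operatorname{sinc}(\alpha\omega)]|\le|\omega/K|^3,$$

$$|\partial_\beta^j[\omega\operatorname{sinc}(\alpha\omega)]|\le K^{-3j/2}|\omega|^{j+1}\le|\omega/K|^{j+1},\qquad j\ge2.$$

Hence $\|\partial_\beta^jLu\|_{(\sigma)}\le C\|u\|_{(\sigma+3j)}$ for $j\ge1$. By Duhamel's formula, $\partial_\beta^jU_\alpha$ is a finite sum of time ordered integrals in which propagators alternate with factors $\partial_\beta^{j_i}L$, where $j_i\ge1$ and $\sum j_i=j$. This proves Eq. (6).

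At $\beta=0$ the same argument applies to the norms $\sum_{|\mathbf i|\le\sigma}\|(\partial_z/K)^{\mathbf i}u\|_{L^1}$, for integers $\sigma\ge0$. The propagators are now compositions with volume preserving diffeomorphisms, and are uniformly bounded by the chain rule. The operator $\partial_\beta^jL$ vanishes for odd $j$. For even $j\ge2$ it is $K^{-3j/2}$ times a fixed differential operator of order $j+1\le3j/2$. So Eq. (6) holds in these norms too.

Finally, $(\partial_z/K)^{\mathbf i}\theta$ is convolution with a periodized, rescaled Schwartz function whose $L^1$ norm is bounded independently of $K$. Since $G_0$ is an isometry of $L^1$, we get $\|M_t\|_{L^1\to L^1}\le C$. The Leibniz rule, which produces at most $n^j$ terms, gives $\|\partial_\beta^jR_n\|_{L^1\to L^1}\le\Lambda_1^n$.

## Appendix B

Here we prove Eq. (10). For $z_+\ne z_-$ put $d_j=|F^jz_+-F^jz_-|$. We first find $n_1$, independent of the pair, such that $\max_{|j|\le n_1}d_j\ge2d_0$.

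The Anosov property gives an integer $n$ such that $\max_\pm|DF^{\pm n}(z)v|\ge3|v|$ for all $z$ and $v$. By Taylor's formula, this settles all pairs with $d_0$ below some $d_*>0$.

For the remaining pairs we use the theorem of Franks and Manning [20]: the linear part of an Anosov diffeomorphism of a torus is hyperbolic, and the diffeomorphism is conjugate to it by a homeomorphism homotopic to the identity. A lift $\Phi$ of this homeomorphism has $\Phi-\mathrm{id}$ periodic and $\Phi\circ F-A\Phi$ constant. Hence

$$F^jz_+-F^jz_-=A^j(\Phi z_+-\Phi z_-)+O(1),$$

uniformly in $j$ and in the pair. For $d_0\ge d_*$ we have $|\Phi z_+-\Phi z_-|\ge c'd_0$. For large $d_0$ this holds because $\Phi-\mathrm{id}$ is bounded, and otherwise it follows from injectivity and compactness modulo the lattice. Hyperbolicity of $A$ now gives $\max(d_{n'},d_{-n'})\ge2d_0$ for one large $n'$. We take $n_1=\max(n,n')$.

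Let $D_p=\max_{|j|\le pn_1}d_j$. Applying the preceding result to the pair which attains $D_p$ gives $D_{p+1}\ge2D_p$. Thus $D_p\ge2^pd_0$, and $D_p$ is attained within $n_1$ steps of $j=pn_1$ or $j=-pn_1$. If $\Lambda_2$ is a Lipschitz constant for both $F$ and $F^{-1}$, it follows that

$$\max(d_{pn_1},d_{-pn_1})\ge\Lambda_2^{-n_1}2^pd_0.$$

Taking $n_*=pn_1$ with $p$ large proves Eq. (10) for $\eta\ne0$. The case $\eta=0$ follows by continuity.

## Appendix C

Here we prove Eqs. (13)–(16). Put $\mu=\min(\langle\xi\rangle,1/|\eta|)\ge1$, and let $\partial_z^i\partial_\xi^j$ denote any derivative of the indicated orders. All estimates are uniform for $|\eta|\le1$ and $0\le\tau\le1$.

**Derivative bounds.** The derivatives of positive order of a lift $\varphi$ are bounded. Equation (9) therefore gives

$$|\partial_z^i\partial_\xi^j\Xi^\varphi|\le C\mu^{1-j},\qquad i+j\ge1.$$

Indeed, the left side is at most $C\min(|\xi|,1/|\eta|)$ when $j=0$, and at most $C|\eta|^{j-1}$ when $j\ge1$. The same bound holds for $\ell$, including the case $i=j=0$.

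Each of $g$ and $g_\tau$ is a fixed function of finitely many vectors $\Xi^\varphi$, all comparable in length to $\xi$. At such arguments, the $p$th derivatives of this function are $O(\langle\xi\rangle^{-p}\ln(1+\langle\xi\rangle))$. The chain rule gives, for $i+j\ge1$,

$$|\partial_z^i\partial_\xi^jg|\le C\,\frac{\mu\ln(1+\langle\xi\rangle)}{\langle\xi\rangle}\,\mu^{-j}\le C\mu^{-j}\ln(1+\mu)\le C\mu^{i/4-3j/4}.\tag{C1}$$

The same holds for $g_\tau$. Also $|g|,|g_\tau|\le2\ln\langle\xi\rangle+C$.

**The calculus.** We use the Weyl–Hörmander calculus for the metric

$$\mathfrak g=\mu^{1/2}|dz|^2+\mu^{-3/2}|d\xi|^2.$$

Its symplectic dual is $\mathfrak h^{-2}\mathfrak g$, where $\mathfrak h=(2\pi K)^{-1}\mu^{-1/2}\le1$. For a weight $w$, the class $\mathcal S(w)$ is defined by the seminorm bounds $|\partial_z^i\partial_\xi^jb|\le C_{ij}\,w\,\mu^{i/4-3j/4}$.

We need two standard results [21], valid when the metric and weights are slowly varying and temperate. First, for $b_i\in\mathcal S(w_i)$, the symbol $b_1\#b_2$ of $\mathrm{Op}(b_1)\mathrm{Op}(b_2)$ satisfies

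$$b_1\#b_2-b_1b_2\in\mathcal S(\mathfrak hw_1w_2),\qquad b_1\#b_2-b_1b_2-\frac1{2i}\{b_1,b_2\}\in\mathcal S(\mathfrak h^2w_1w_2).\tag{C2}$$

Here $\{b_1,b_2\}$ is the derivative of $b_2$ along the Hamiltonian flow of $b_1$. Second, the $L^2$ norm of $\mathrm{Op}(b)$ is bounded by a constant times the $\mathcal S(1)$ seminorms of $b$ up to a fixed order $n_0$. In both results the constants depend on the metric and weights only through their constants of slow variation and temperance.

These results are stated on Euclidean space. Symbols periodic in $z$ preserve periodic distributions, so the composition law carries over to the torus. So does the norm bound, as one sees by testing on trigonometric polynomials multiplied by cutoffs of increasing width.

**Admissibility.** Slow variation of the metric and of $\langle\xi\rangle$ holds because $\mu$ and $\langle\xi\rangle$ are Lipschitz with constant one. Slow variation of $e^g$ follows from Eq. (C1).

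For temperance, consider two points $(z,\xi)$ and $(z',\xi')$, evaluate $\mu$ at the first, and put

$$\mathcal D=2+\mu^{3/4}|z-z'|+\mu^{-1/4}|\xi-\xi'|.$$

Since $K\ge1$, it suffices to prove

$$|g(z,\xi)-g(z',\xi')|\le C\ln\mathcal D,\tag{C3}$$

together with the same bound for $\ln\langle\xi\rangle$ and $\ln\mu$.

First change $z$ at fixed $\xi$. By periodicity and Eq. (C1), $g$ changes by at most $C\min(1,|z-z'|)\ln(1+\mu)$. This is bounded if $|z-z'|\le\mu^{-1/4}$. Otherwise $\mathcal D\ge\mu^{1/2}$, and the change is $O(\ln\mathcal D)$.

Next change $\xi$. If $|\xi-\xi'|\le\langle\xi\rangle^{1/2}/2$, the first bound in Eq. (C1) shows that the change is bounded. Otherwise $\mathcal D\ge(|\xi-\xi'|/2)^{1/2}$, so that $\langle\xi\rangle+\langle\xi'\rangle\le C\mathcal D^4$. In that case $|g|\le C\ln\mathcal D$ at both ends.

This proves Eq. (C3). The same argument applies to $g_\tau$ and to $\ln\langle\xi\rangle$, and hence to $\ln\mu$, whose increments are no larger than those of $\ln\langle\xi\rangle$. Thus the metric and the weights $\mu$, $\langle\xi\rangle^\sigma$, $e^{\pm sg}$ and $e^{\pm sg_\tau}$ are uniformly admissible. Each of the last three belongs to its own symbol class, the exponentials by Eq. (C1).

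**The four estimates.** Equation (C2) gives $W_\tau W_\tau^-=1+\mathcal R_1$ and $W_\tau^-W_\tau=1+\mathcal R_2$, where the remainders have norm at most $C_s/K$ in both $\|\cdot\|$ and $\|\cdot\|_{(-2s)}$. For large $K$ put $v=(1+\mathcal R_1)^{-1}W_\tau u$. Then $\|v\|\le2\|W_\tau u\|$ and $W_\tau(u-W_\tau^-v)=0$. The function $u-W_\tau^-v$ has finite norm $\|\cdot\|_{(-2s)}$. Applying $W_\tau^-$ and inverting $1+\mathcal R_2$ shows that it vanishes. This proves Eq. (13), and the proof for $W$ is identical. Equation (14) follows from Eq. (13) and $e^{\pm sg}\le C_s\langle\xi\rangle^{2s}$.

By Eq. (C2), the symbol of $\partial_\tau W_\tau+i[L,W_\tau]$ is

$$\partial_\tau e^{sg_\tau}+\{2\pi K\ell,e^{sg_\tau}\}\quad\text{modulo}\quad\mathcal S(K\mu\,\mathfrak h^2e^{sg_\tau}).$$

The displayed expression vanishes because $g_\tau$ is constant along trajectories. Since $K\mu\mathfrak h^2=1/(4\pi^2K)$, composition with $W_\tau^-$ gives Eq. (15).

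Finally, $g\circ\Psi-g$ is bounded above everywhere, by Eq. (12) for $|\xi|\ge1$ and directly for $|\xi|\le1$. Hence $W_0(1-\theta^2)W^-$ differs by at most $C_s/K$ in norm from

$$\mathrm{Op}\big((1-\theta^2)\,e^{s(g\circ\Psi-g)}\big).$$

This symbol is supported in $|\xi|\ge1$, and the derivatives of $\theta$ are supported where $\mu\le\sqrt5$. By Eqs. (12) and (C1), its $\mathcal S(1)$ seminorms up to order $n_0$ are at most $Cs^{n_0}e^{-cs}$, with $C$ independent of $s$. The metric does not depend on $s$, so the $L^2$ bound gives Eq. (16).

## References

[1] J. Wilkie and P. Brumer, Phys. Rev. E 49, 1968 (1994).

[2] J. H. Hannay and M. V. Berry, Physica D 1, 267 (1980).

[3] F. Benatti, H. Narnhofer and G. L. Sewell, Lett. Math. Phys. 21, 157 (1991).

[4] S. Klimek, A. Leśniewski, N. Maitra and R. Rubin, J. Math. Phys. 38, 67 (1997).

[5] J.-M. Bouclet and S. De Bièvre, "Long time propagation and control on scarring for perturbed quantized hyperbolic toral automorphisms", arXiv:math-ph/0409069.

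[6] A. Bouzouina and D. Robert, Duke Math. J. 111, 223 (2002).

[7] F. Faure, "Semi-classical formula beyond the Ehrenfest time in quantum chaos. (I) Trace formula", arXiv:nlin/0610004.

[8] R. Schubert, "Semiclassical wave propagation for large times", arXiv:0705.0134.

[9] S. Nonnenmacher, "Spectral properties of noisy classical and quantum propagators", arXiv:nlin/0301014.

[10] A. Fannjiang, S. Nonnenmacher and L. Wołowski, Ann. Henri Poincaré 7, 161 (2006).

[11] F. Hernández, D. Ranard and C. J. Riedel, arXiv:2307.05326; J. Galkowski, Z. Huang and M. Zworski, arXiv:2403.09345.

[12] M. Blank, G. Keller and C. Liverani, Nonlinearity 15, 1905 (2002); V. Baladi and M. Tsujii, Ann. Inst. Fourier 57, 127 (2007).

[13] F. Faure, N. Roy and J. Sjöstrand, Open Math. J. 1, 35 (2008).

[14] J. Lewowicz, J. Differential Equations 38, 192 (1980).

[15] O. Sarig, Invent. Math. 150, 629 (2002).

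[16] After its linear part is removed, such a map is isotopic to the identity. Moser's argument makes the isotopy area preserving, and a translation removes its flux, leaving a Hamiltonian map. See D. McDuff and D. Salamon, *Introduction to Symplectic Topology* (Oxford, 1998), Chaps. 3 and 10.

[17] A. Bouzouina and S. De Bièvre, Commun. Math. Phys. 178, 83 (1996).

[18] D. V. Anosov, Proc. Steklov Inst. Math. 90 (1967).

[19] T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Sec. VII.1.3.

[20] J. Franks, Trans. Amer. Math. Soc. 145, 117 (1969); A. Manning, Amer. J. Math. 96, 422 (1974).

[21] L. Hörmander, *The Analysis of Linear Partial Differential Operators III* (Springer, 1985), Theorems 18.5.4 and 18.6.3; N. Lerner, *Metrics on the Phase Space and Non-Selfadjoint Pseudo-Differential Operators* (Birkhäuser, 2010), Chap. 2.
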